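\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Polyhedron of non-crossing diagonals]{The polyhedron of non-crossing diagonals of a polygonal region}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complex $\theta(P)$ of non-crossing diagonals of a convex polygon $P$ is polar to the associahedron, and for other polygonal regions it is known to be a shellable ball. We prove that $\theta(P)$ is always polar to a simple convex polyhedron, which we describe explicitly. Holes, interior vertices and collinear vertices are allowed. This strengthens a theorem of Braun and Ehrenborg and answers a question of Orden and Santos. We also extend the result to all compact flat surfaces with cone points, where the polyhedron may have infinitely many facets.
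\end{abstract}

\maketitle

A \textit{polygonal region} $P$ is a compact connected region of the Euclidean plane bounded by $h+1$ disjoint simple closed polygonal curves, together with a finite set of \textit{vertices} that includes all corners of these curves. We write $n$ for the number of vertices on the boundary and $m$ for the number in the interior; no general position is assumed. The vertices divide the boundary into $n$ \textit{boundary edges}. Any other line segment in $P$ that joins two vertices and contains no third one is a \textit{diagonal}, and two distinct diagonals \textit{cross} if their relative interiors meet. We call $P$ a \textit{strictly convex polygon} if $h=m=0$ and the angle at each vertex is less than $\pi$.

More generally, a \textit{flat surface} $P$ is a compact connected surface made from finitely many Euclidean triangles by gluing some pairs of sides isometrically. Its vertices are the images of the corners, where the total angle is arbitrary, and its boundary edges are the unglued sides. A \textit{segment} is a straight path from a vertex to a vertex, possibly the same one, that meets no vertex in between. A diagonal is a segment that is not a boundary edge and does not cross itself. Every polygonal region is a flat surface.

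A \textit{triangulation} of $P$ is a set of pairwise non-crossing diagonals that cuts $P$ into Euclidean triangles having no vertices besides their corners. By Euler's formula, each triangulation consists of
\[ d:=n+3m-3\chi(P) \]
diagonals; for a polygonal region, $d=n+3m+3h-3$. A diagonal $g$ of a triangulation $T$ is \textit{flippable} if it lies in two distinct triangles which, unfolded into the plane along $g$, form a strictly convex quadrilateral. Exchanging $g$ for the other diagonal of this \textit{flip quadrilateral} is a \textit{flip}, and the triangulations and flips form the \textit{flip graph}. In a polygonal region, the flip quadrilaterals are the strictly convex quadrilaterals in $P$ that have vertices as corners and contain no other vertex.

\begin{Definition}{\rm (\cite{BraunEhrenborg} for polygonal regions)} The {\em complex of non-crossing diagonals} $\theta(P)$ is the simplicial complex whose faces are the sets of pairwise non-crossing diagonals of $P$, including the empty set.
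\end{Definition}

The facets of $\theta(P)$ are the triangulations; see Lemma \ref{extend}. For a strictly convex polygon, M.\ Haiman \cite{Haiman} and C.\ Lee \cite{Lee} proved that $\theta(P)$ is polar to a simple polytope, the associahedron. B.\ Braun and R.\ Ehrenborg \cite{BraunEhrenborg} proved that for a non-convex polygonal region with $m=0$ it is homeomorphic to a ball of dimension $d-1$. The dual cell complex was studied in \cite{DSSW}. For half-translation surfaces, $\theta(P)$ is known as the saddle connection complex \cite{DRT}.

The closest earlier result is due to D.\ Orden and F.\ Santos \cite{OrdenSantos}, who built on work of G.\ Rote, F.\ Santos and I.\ Streinu \cite{RSS}. When $P$ is the convex hull of its vertex set, they constructed a simple $d$-polytope whose vertices are all the pseudo-triangulations of $P$. It has additional facets attached to the non-extreme vertices of $P$, and the faces of $\theta(P)$ account for only part of its face poset. They concluded that $\theta(P)$ is a shellable ball when $P$ is not a strictly convex polygon. A.\ Lubiw, Z.\ Mas\'arov\'a and U.\ Wagner \cite{LMW} gave a direct shelling, and shellability passes to polygonal regions by taking links. In the introduction to \cite{OrdenSantos}, Orden and Santos asked whether the non-crossing graphs on a planar point set form, by themselves, the face poset of a polyhedron. See \cite{WagnerWelzl} for a more recent account of what is known about polyhedral models of the flip graph.

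In this note we show that such a polyhedron exists for every $P$. The corners $p_1,p_2,p_3,p_4$ of an unfolded flip quadrilateral satisfy a non-zero relation $\sum\lambda_ip_i=0$ with $\sum\lambda_i=0$. It is unique up to scaling, and no $\lambda_i$ is zero.

\begin{Definition}\label{defK} Take a real variable $s_e$ for each diagonal $e$ of $P$, and put $s_e=0$ for each boundary edge $e$. Let $K(P)$ be the set of non-negative solutions of the equations
\begin{equation}\label{quad}
\sum_{1\leq i<j\leq 4}\lambda_i\lambda_j\,s_{[p_i,p_j]}=\sum_{1\leq i<j\leq 4}\lambda_i\lambda_j\,|p_i-p_j|^4,
\end{equation}
one for each flip quadrilateral. For a set $\sigma$ of diagonals, let
\[ F_\sigma:=\{s\in K(P): s_e=0\text{ for all }e\in\sigma\}. \]
\end{Definition}

\begin{Theorem}\label{region} Let $P$ be any polygonal region.
\begin{enumerate}
\item[(a)] $K(P)$ is a simple polyhedron of dimension $d$, and $\sigma\mapsto F_\sigma$ is an inclusion-reversing bijection from the faces of $\theta(P)$ to the non-empty faces of $K(P)$. The vertices and bounded edges of $K(P)$ form the flip graph of $P$.
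\item[(b)] For $\sigma\in\theta(P)$, the face $F_\sigma$ is bounded if and only if $\sigma$ cuts $P$ into strictly convex polygons.
\item[(c)] If $P$ is not a strictly convex polygon, then $\theta(P)$ is obtained from the boundary complex of a simplicial $d$-polytope by deleting a single vertex. In particular, $\theta(P)$ is isomorphic to a regular triangulation of a convex $(d-1)$-polytope. Its interior faces are the sets $\sigma$ described in {\rm (b)}.
\end{enumerate}
\end{Theorem}

A flat surface can have infinitely many diagonals. We call a closed convex subset of a finite-dimensional affine space a \textit{locally finite polyhedron} if its intersection with every polytope is a polytope.

\begin{Theorem}\label{surface} For any flat surface $P$, the set $K(P)$ is a locally finite polyhedron for which {\rm (a)} and {\rm (b)} hold, and {\rm (c)} holds whenever $P$ has finitely many diagonals. The triangulations of $P$ can be listed in a finite or infinite sequence that is a shelling of $\theta(P)$, and $\theta(P)$ is contractible unless $P$ is a strictly convex polygon.
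\end{Theorem}

Theorem \ref{region} contains the ball theorem of \cite{BraunEhrenborg}. It also contains the statement in \cite{BraunEhrenborg} that all vertices of $\theta(P)$ lie on its boundary when $h\geq1$, since a hole creates at least three reflex angles and one diagonal cannot cut them all. If $P$ is the convex hull of its vertex set, the non-empty faces of $K(P)\times\R_{\geq0}^n$ correspond to all non-crossing graphs on that set, the second factor recording the boundary edges. So the question of Orden and Santos has a positive answer.

Two small cases illustrate the construction. For the unit square, $K(P)$ is the line segment $s_{13}+s_{24}=4$, $s\geq0$. Next take the square with corners $p_1=(-2,-2)$, $p_2=(2,-2)$, $p_3=(2,2)$, $p_4=(-2,2)$ and the interior vertex $p_0=(0,-1)$. For configurations of this type it is observed in \cite{OrdenSantos} that dropping the additional facet from the polytope constructed there creates unwanted vertices. There are two flip quadrilaterals, and their equations are
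\begin{align*}
2s_{04}+3s_{13}&=1944+6s_{01}+4s_{03},\\
2s_{03}+3s_{24}&=1944+6s_{02}+4s_{04}.
\end{align*}
Adding them shows that $s_{13}$ and $s_{24}$ never vanish together on $K(P)$, although the crossing of these two diagonals occurs in no flip quadrilateral. The polyhedron has dimension four and has three vertices, one for each triangulation. The flip graph is a path with two edges, so no bounded polyhedron could serve.

Our method comes from \cite{RSS}, where one perturbs the cone of infinitesimal motions of the vertices that shorten no distance. For a strictly convex polygon, $K(P)$ is one of the associahedra of \cite{RSS}, presented as a slice of an orthant in the manner of \cite{ABHY}. In general, motions within the plane have too few degrees of freedom. We instead vary the side lengths in a triangulation independently, as in Regge calculus \cite{Regge}, and so allow curvature to appear at interior vertices and holes. Lengthening deformations play a similar role for arc complexes of hyperbolic surfaces in \cite{DGK} and \cite{GueritaudPanda}.

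In the four lemmas below, $P$ is any flat surface. The first is standard, and we include a proof to cover this generality. We use that a flat disk with polygonal boundary, no interior vertex and all angles less than $\pi$ is a strictly convex polygon. Indeed, when it is developed into the plane, its boundary always turns in the same direction and turns by $2\pi$ in total, so it goes once around a convex polygon.

\begin{Lemma}\label{extend} Every set $\sigma$ of pairwise non-crossing diagonals is contained in a triangulation.
\end{Lemma}

\textbf{Proof:} The glued sides form a triangulation, so we may assume $\sigma\neq\emptyset$. Suppose first that $\sigma$ is finite, and cut $P$ along $\sigma$. By the Gauss--Bonnet formula, a piece $R$ with $n_R$ boundary vertices and $m_R$ interior vertices has angle sum $\pi(n_R+2m_R-2\chi(R))$. This is at least $\pi\max(1,n_R-2)\geq\pi n_R/3$. As $\sum n_R=n+2|\sigma|$, the size of $\sigma$ is bounded in terms of $P$. Hence we may assume that $\sigma$ is finite and maximal, so that no piece $R$ has a diagonal.

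A shortest path in $R$ between two vertices is simple and consists of segments, so it lies in $\partial R$. Thus $\partial R$ is connected and contains all vertices of $R$. Suppose that some path between vertices is not homotopic, with fixed ends, into $\partial R$, and take a shortest one. It is a single segment and not a boundary edge, so it crosses itself. Write it as $\alpha\beta\omega$ with $\beta$ a loop. The path $\alpha\omega$ is shorter, and $\alpha\beta^{-1}\omega$ can be shortened at the crossing, so both are homotopic into $\partial R$. Then so is $(\alpha\omega)(\alpha\beta^{-1}\omega)^{-1}(\alpha\omega)\simeq\alpha\beta\omega$, a contradiction. Therefore $\pi_1(\partial R)\to\pi_1(R)$ is onto, and $R$ is a disk.

By Gauss--Bonnet, $R$ has three vertices with angle less than $\pi$, and no shortest path passes through such a vertex. A fourth vertex could not be joined to all three by shortest paths in $\partial R$. So $R$ is a triangle. \qed

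\medskip

We now describe the first-order changes of the metric.

\begin{Definition} Let $T$ be a triangulation, and let $\overline T$ be $T$ together with the boundary edges. A {\em $T$-strain} $q$ assigns to each triangle of $T$ a quadratic form on the vectors of its plane, in such a way that the two forms along any $g\in T$ agree on vectors parallel to $g$. For a diagonal or boundary edge $e$, parametrized at constant speed by $\gamma:[0,1]\to P$, put
\[ q[e]:=\int_0^1 q(\gamma'(t))\,dt, \]
using at each time the form of a triangle containing $\gamma(t)$. Let $V_T$ be the vector space of all functions $e\mapsto q[e]$ obtained from $T$-strains.
\end{Definition}

A quadratic form on the plane is determined by its values on the three side vectors of a triangle, and these values are arbitrary. Hence the restriction map $V_T\to\R^{\overline T}$ is an isomorphism.

The \textit{strain} of an affine vector field $v(p)=Mp+b$ on the plane is the form $u\mapsto\langle Mu,u\rangle$. Every quadratic form is the strain of an affine field. This field is unique up to adding a \textit{rigid} field, that is, one with $M$ skew-symmetric. A rigid field is determined by its values $v_1,v_2$ at two points $p_1\neq p_2$, and the only constraint on these values is $\langle v_1-v_2,p_1-p_2\rangle=0$. It follows that if two forms agree on the direction of a line, then an affine field whose strain is the first form agrees on that line with a unique affine field whose strain is the second. We refer to this as \textit{continuing} the field across the line.

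If a continuous piecewise affine field $v$ has strain $q$, and $\gamma$ runs from $a$ to $b$ at constant velocity in time $\tau$, then differentiating $\langle v(\gamma),\gamma'\rangle$ gives
\begin{equation}\label{integral}
\int_0^\tau q(\gamma'(t))\,dt=\frac1\tau\,\langle v(b)-v(a),b-a\rangle.
\end{equation}
We also need the four-point relation used in \cite{RSS}. If $\sum\lambda_i=0$ and $\sum\lambda_ip_i=0$, then for any vectors $v_i$ we have
\begin{equation}\label{stress}
\sum_{i<j}\lambda_i\lambda_j\langle v_i-v_j,p_i-p_j\rangle=0,
\end{equation}
because the left side equals $(\sum\lambda_j)(\sum\lambda_i\langle v_i,p_i\rangle)-\langle\sum\lambda_iv_i,\sum\lambda_jp_j\rangle$.

\begin{Lemma}\label{space} The space $V:=V_T$ does not depend on $T$.
\end{Lemma}

\textbf{Proof:} Let $q$ be a $T$-strain and $T'$ another triangulation. Let $q'$ be the $T'$-strain with $q'[g]=q[g]$ for all $g\in\overline{T'}$. It suffices to show that $q'[e]=q[e]$ for every diagonal $e$.

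Let $\Delta$ be a triangle of $T'$, viewed in the plane. The diagonals of $T$ cut $\Delta$ along finitely many non-crossing chords into convex cells, whose adjacency graph is a tree. Continuing a field from cell to cell, we obtain a continuous field $v_\Delta$ on $\Delta$ that is affine on each cell and has strain $q$. By (\ref{integral}), the affine field that agrees with $v_\Delta$ at the three corners has strain $q'$. Subtracting it from $v_\Delta$ leaves a field $w_\Delta$ that has strain $q-q'$ and vanishes at the corners.

We claim that these fields agree along each $g\in T'$. Unfold the triangles $\Delta_1$ and $\Delta_2$ on the two sides of $g$, using two copies if they coincide. If $g\in T$, then both fields are affine along $g$, and hence both vanish on $g$. Otherwise $T$ cuts $g$ into intervals $I_1,\ldots,I_k$. The cells of $\Delta_1$ and $\Delta_2$ along $I_j$ lie in the same triangle of $T$, so the affine fields giving $v_{\Delta_1}$ and $v_{\Delta_2}$ on them differ by a rigid field $\rho_j$. Let $\ell$ be the line spanned by the diagonal of $T$ that separates $I_j$ from $I_{j+1}$. For $i=1,2$, the two affine fields giving $v_{\Delta_i}$ along $I_j$ and $I_{j+1}$ agree on $\ell$. So $\rho_j$ and $\rho_{j+1}$ agree on $\ell$, and are equal. Thus $w_{\Delta_1}-w_{\Delta_2}$ is affine along all of $g$. It vanishes at both ends, which proves the claim.

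The $w_\Delta$ therefore form a vector field $w$ on $P$ that is continuous away from the vertices and tends to zero at the vertices. If $\gamma$ parametrizes $e$, then $\langle w(\gamma),\gamma'\rangle$ is continuous and piecewise affine, vanishes at both ends, and has derivative $q(\gamma')-q'(\gamma')$. Hence $q[e]=q'[e]$. \qed

\medskip

The next lemma will supply the vertices of $K(P)$, and it explains the fourth powers in (\ref{quad}). We write $|e|$ for the length of $e$.

\begin{Lemma}\label{vertex} Let $q$ be the $T$-strain with $q[g]=|g|^4$ for all $g\in\overline T$. Then $q[e]<|e|^4$ for every diagonal $e\notin T$.
\end{Lemma}

\textbf{Proof:} For $p=(x,y)\in\R^2$, put
\[ v(p):=4|p|^2p,\qquad \varphi(p):=(x^2+y^2,\ \sqrt2\,x^2,\ \sqrt2\,y^2,\ 2xy). \]
Then $\langle\varphi(p),\varphi(p')\rangle=|p|^2|p'|^2+2\langle p,p'\rangle^2$, and expanding both sides shows that
\begin{equation}\label{fourth}
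|p-p'|^4=\langle v(p)-v(p'),p-p'\rangle-|\varphi(p)-\varphi(p')|^2.
\end{equation}
Unfold into the plane the sequence of triangles of $T$ traversed by $e$, so that $e$ becomes $\gamma(t)=(1-t)a+tb$. On each triangle of the sequence, let $\tilde v$ and $\tilde\varphi$ be the affine maps that agree with $v$ and $\varphi$ at the corners, and let $M$ and $N$ be their linear parts. By (\ref{fourth}), the form $u\mapsto\langle Mu,u\rangle-|Nu|^2$ takes the value $|g|^4$ on each side $g$, so it equals $q$ on that triangle.

The maps of consecutive triangles agree on their common side. Hence $\tilde v\circ\gamma$ and $\psi:=\tilde\varphi\circ\gamma$ are continuous, and
\[ q[e]=\langle v(b)-v(a),b-a\rangle-\int_0^1|\psi'(t)|^2\,dt. \]
Comparing with (\ref{fourth}) and using the Cauchy--Schwarz inequality, we get
\[ |e|^4-q[e]=\int_0^1|\psi'(t)|^2\,dt-|\psi(1)-\psi(0)|^2\geq0, \]
with equality only if $\psi$ is affine.

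Since $e\notin T$, it crosses a side $[c,c']$ of the first triangle at a point
\[ z=(1-t)a+tb=(1-r)c+rc',\qquad 0<r,t<1. \]
As $\varphi$ is homogeneous quadratic,
\begin{align*}
(1-t)\psi(0)+t\psi(1)&=\varphi(z)+t(1-t)\,\varphi(b-a),\\
\psi(t)=(1-r)\varphi(c)+r\varphi(c')&=\varphi(z)+r(1-r)\,\varphi(c'-c).
\end{align*}
The vectors $b-a$ and $c'-c$ are not parallel, so their images under $\varphi$ are not proportional. Thus $\psi$ is not affine. \qed

\medskip

The last lemma will supply the unbounded edges. Its main case rests on the fact that a non-convex quadrilateral with rigid sides moves expansively, which is familiar from work on the carpenter's rule problem \cite{CDR}, \cite{Streinu}.

\begin{Lemma}\label{ray} Suppose that $g\in T$ is not flippable. Let $q$ be the $T$-strain with $q[g]=1$ and $q[f]=0$ for all other $f\in\overline T$. Then $q[e]\geq0$ for every diagonal $e$.
\end{Lemma}

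\textbf{Proof:} The strain $q$ is zero on each triangle that does not have $g$ as a side. Suppose first that $g$ forms two sides of one triangle. On that triangle, $q(u)$ is a positive multiple of the square of the component of $u$ perpendicular to the third side. So $q\geq0$ everywhere, and we are done.

Otherwise the two triangles at $g$ unfold to a quadrilateral $Q$ with corners $p_1,p_2,p_3,p_4$, where $g=[p_1,p_3]$ and the angle at $p_3$ is at least $\pi$. Then $p_3$ is a convex combination $\lambda_1p_1+\lambda_2p_2+\lambda_4p_4$ with $\lambda_1\geq0$ and $\lambda_2,\lambda_4>0$. Put $\lambda_3=-1$. Take a continuous field $v$ on $Q$ that is affine on both triangles and has strain $q$, and let
\[ B(p,p'):=\langle v(p)-v(p'),p-p'\rangle. \]
We have $B(p_1,p_3)=1$, and $B$ vanishes on consecutive corners. By (\ref{stress}), $\lambda_2\lambda_4B(p_2,p_4)=\lambda_1$. So $B\geq0$ on all pairs of corners. If $p=(1-t)p_i+tp_j$ lies on a side $[p_i,p_j]$ of $Q$, then for any $p'\in Q$,
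\[ B(p,p')=(1-t)B(p_i,p')+tB(p_j,p')-t(1-t)B(p_i,p_j), \]
and the last term is zero. Applying this to each argument in turn gives $B\geq0$ on $\partial Q\times\partial Q$.

We may assume $e\notin T$. Cut $e$ at its crossings with $T\setminus\{g\}$. Each part either lies in a triangle where $q=0$, or runs through $Q$ between two points of $\partial Q$. By (\ref{integral}), every part makes a non-negative contribution to $q[e]$. \qed

\medskip

\textbf{Proof of Theorem \ref{region}:} Let $A$ be the affine space of all functions $s_e=|e|^4+x_e$, with $x\in V$, that vanish on the boundary edges. Let
\[ K:=\{s\in A: s_e\geq0\text{ for all diagonals }e\}. \]
We first determine the faces of $K$, using the notation $F_\sigma$ for $K$, and then show that $K=K(P)$. By Lemma \ref{space}, for every triangulation $T$ the coordinates $(s_g)_{g\in T}$ identify $A$ with $\R^d$. For later use, we prove (a) and (b) for any flat surface with the following property, which is trivial for a polygonal region.
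\begin{itemize}
\item[$(*)$] On each bounded subset of $A$, all but finitely many of the functions $s_e$ are everywhere positive.
\end{itemize}
This property makes $K$ a locally finite polyhedron.

Let $s^T$ be the point of $A$ with $s_g=0$ for all $g\in T$. By Lemma \ref{vertex}, $s^T_e>0$ for every diagonal $e\notin T$. By $(*)$, the set $K$ therefore coincides near $s^T$ with the orthant $\{s_g\geq0: g\in T\}$. So $K$ has dimension $d$, and $s^T$ is a simple vertex of $K$. For each $g\in T$ there is one edge of $K$ at $s^T$, lying on the ray where $s_g\geq0$ and $s_f=0$ for $f\in T\setminus\{g\}$. If $g$ is not flippable, this whole ray lies in $K$ by Lemma \ref{ray}. If flipping $g$ gives a triangulation $T'$, then the vertex $s^{T'}$ lies on the ray, and the edge is $[s^T,s^{T'}]$. Thus every vertex of $K$ adjacent to some $s^T$ again comes from a triangulation.

Fix a triangulation $T_0$ and positive numbers $c_g$, and put $L:=\sum_{g\in T_0}c_gs_g$. For $c>0$ the set $K_c:=K\cap\{L\leq c\}$ is the intersection of $K$ with a simplex, so it is a polytope. The function $L$ has its unique minimum on $K$ at $s^{T_0}$. Given a vertex $s$ of $K$, choose $c>L(s)$. In the polytope $K_c$ there is an edge path from $s$ to $s^{T_0}$ along which $L$ decreases. It stays below level $c$, so it is an edge path of $K$. By the previous paragraph, $s=s^T$ for some $T$.

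Every non-empty face of $K$ contains a vertex, as one sees by minimizing $L$ on it. From the description of $K$ near $s^T$, the faces containing $s^T$ are the $F_\sigma$ with $\sigma\subseteq T$. Each of these has dimension $d-|\sigma|$ and contains points where $s_e>0$ for all diagonals $e\notin\sigma$. Together with Lemma \ref{extend}, this proves (a) for $K$. Along the way we have recovered the known fact that the flip graph is connected; see \cite{Lawson}, \cite{Tahar}.

Now consider the equations (\ref{quad}). Given a flip quadrilateral, represent $x\in V$ by a strain on a triangulation in which that quadrilateral occurs, and continue a field with this strain across its diagonal. By (\ref{integral}) and (\ref{stress}), we have $\sum_{i<j}\lambda_i\lambda_jx_{[p_i,p_j]}=0$. So every point of $A$ satisfies (\ref{quad}). Conversely, the equation of a flip determines the coordinate of the new diagonal from those of the old triangulation. Since the flip graph is connected and every diagonal lies in a triangulation, a solution of (\ref{quad}) is determined by its values on $T_0$. Hence $A$ is the whole solution set, and $K=K(P)$.

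For (b), suppose that $\sigma$ cuts $P$ into strictly convex polygons. Then only finitely many triangulations $T$ contain $\sigma$, and in each of them every $g\in T\setminus\sigma$ is flippable. So $F_\sigma$ has finitely many vertices and no unbounded edge. If $F_\sigma$ were unbounded, then for large $c$ a vertex of the polytope $F_\sigma\cap\{L=c\}$ would lie on an unbounded edge. Thus $F_\sigma$ is bounded.

Conversely, suppose that $F_\sigma$ is bounded. Then again finitely many $T$ contain $\sigma$, and every $g\in T\setminus\sigma$ is flippable. Let $R$ be a piece obtained by cutting along $\sigma$, and let $p$ be a vertex of $R$. Among all corners at $p$ of triangles in triangulations of $R$, choose one with the largest angle. If one of its two sides were a diagonal of $R$, flipping it would produce a larger angle at $p$. So both sides are boundary edges of $R$, and $p$ is a boundary vertex with angle less than $\pi$. As this holds for all $p$, the Gauss--Bonnet formula gives $\chi(R)>0$. Hence $R$ is a disk, and so a strictly convex polygon.

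For (c), note that $K=F_\emptyset$ is unbounded by (b) and has finitely many vertices. Choose $c$ larger than the value of $L$ at every vertex. Then $K_c$ is a simple $d$-polytope with one facet for each diagonal and one further facet, at level $c$. Its polar is a simplicial $d$-polytope whose vertices are the diagonals and one further vertex $o$. By (a), the faces not containing $o$ form $\theta(P)$. The boundary of $\theta(P)$ is the link of $o$, which consists of those $\sigma$ for which $F_\sigma$ reaches level $c$, that is, is unbounded. Finally, apply a projective transformation sending to infinity a hyperplane that meets the polar only at $o$. The faces not containing $o$ become the lower faces of a polyhedron, and so they project to a regular triangulation of the vertex figure at $o$; see \cite{Ziegler} for these notions. \qed

\medskip

\textbf{Proof of Theorem \ref{surface}:} We begin with the standard fact that only finitely many diagonals have length below a given bound. Fix a triangulation $T_0$, and let $\alpha$ be the smallest angle of its triangles. Let $\delta>0$ be a lower bound for the distance between opposite sides in the quadrilaterals, convex or not, obtained by unfolding along a diagonal of $T_0$.

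A diagonal $e\notin T_0$ is determined by its initial corner and the sequence of triangle sides through which it exits, so it suffices to bound the length of this sequence in terms of $|e|$. Unfold the triangles along $e$. Any two consecutively crossed sides share an endpoint, which we call the pivot of the triangle between them. Fewer than $\pi/\alpha$ consecutive triangles can have the same pivot, since $e$ subtends an angle less than $\pi$ there. Whenever the pivot changes, $e$ runs between opposite sides of one of the quadrilaterals above. Each triangle of the sequence is involved in at most two changes, so there are at most $2|e|/\delta$ changes. This gives the bound.

Each $s\in A$ has the form $s_e=|e|^4+q[e]$ for a $T_0$-strain $q$ that depends affinely on $s$. On a bounded subset of $A$ there is therefore a constant $C$ with $|q(u)|\leq C|u|^2$ in every triangle, and then
\[ s_e\geq|e|^4-C|e|^2. \]
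The right side is positive for all but finitely many $e$, which proves $(*)$. The proof of Theorem \ref{region} now shows that $K(P)$ is a locally finite polyhedron satisfying (a) and (b), and that (c) holds if there are finitely many diagonals.

There are countably many triangulations, so we may choose the coefficients $c_g$ so that $L$ takes distinct values at the vertices of $K(P)$. Each $K_c$ contains finitely many vertices, so we can list the triangulations in a sequence by increasing $L(s^T)$. Let $D(T)$ be the set of $g\in T$ for which $L$ decreases along the corresponding edge leaving $s^T$. A subset $\sigma\subseteq T$ lies in no earlier triangulation exactly when $s^T$ minimizes $L$ on $F_\sigma$, that is, when $D(T)\subseteq\sigma$. Hence the sequence is a shelling.

If $D(T)=T$ for some $T$, then $s^T$ maximizes $L$ on $K(P)$. In that case $K(P)$ is bounded, and $P$ is a strictly convex polygon by (b). Otherwise each simplex after the first is attached along the union of some but not all of its facets. Every initial part of the shelling is then contractible, and so is their union $\theta(P)$. \qed

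\end{document}
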